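\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\dH}{\dim_{\mathcal{H}}}

\title[Polynomial Szemer\'edi on the torus: a short proof]{A short proof of polynomial Szemer\'edi for sets of large Hausdorff dimension on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P_1,\dots,P_k$ be linearly independent real polynomials vanishing at the origin. We give a short, self-contained proof that every compact subset of $\TT$ whose Hausdorff dimension is close enough to one contains $k+1$ distinct points $x,x+P_1(y),\dots,x+P_k(y)$. This contains a theorem of Hong, who assumed distinct degrees. We run Peluse's degree-lowering argument backwards, so that all the functions in the counting operator become Gowers uniform of high order. Only the most basic form of PET induction is then needed, and we prove it in full.
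\end{abstract}

\section{Introduction}

\subsection{Polynomial Szemer\'edi theorem}
Extending Szemer\'edi's theorem \cite{S75}, Bergelson and Leibman \cite{BL96} found the configuration
\[
x,\ x+P_1(y),\ \dots,\ x+P_k(y)
\]
in every dense set of integers, whenever the $P_i$ are integer polynomials vanishing at $0$. For null subsets of the line, Hausdorff dimension is a natural substitute for density. It cannot force linear patterns, since Keleti \cite{K99} built a compact set of dimension one without three-term arithmetic progressions. The results of \L aba and Pramanik \cite{LP09} and of Fraser, Guo, and Pramanik \cite{FGP22} also assume Fourier decay. Kuca, Orponen, and Sahlsten \cite{KOS23} then found that dimension alone can force a curved pattern.

Hong \cite[Theorem 1.1]{H25} obtained progressions of any length in compact subsets of $\TT=\RR/\ZZ$ of large dimension, for polynomials of distinct degrees. Krause and de Orellana \cite{KO25} studied sets of large Hausdorff content on the line, taking a smoothing inequality as input. To our knowledge, the existing arguments for general $k$ all rest on the machinery of Krause, Mirek, Peluse, and Wright \cite{KMPW24} or of its sequel \cite{KMPWW24}; see also \cite{BK25}. We give a direct proof of Hong's theorem in the following stronger form.

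\begin{theorem}\label{Thm_Progression}
Let $\cP=\{P_1,\dots,P_k\}\subset\RR[y]$ be linearly independent polynomials with zero constant terms. There is $\epsilon=\epsilon(\cP)>0$ such that for every compact $E\subset\TT$ with $\dH(E)>1-\epsilon$, there are $x\in\TT$ and $y>0$ for which
\[
x,\ x+P_1(y),\ \dots,\ x+P_k(y)
\]
are $k+1$ distinct points of $E$.
\end{theorem}

Nonzero polynomials of distinct degrees are linearly independent, so this contains Hong's theorem. Distinctness of the points says more than $y\neq0$: for integer polynomials, $y=1$ gives a constant progression in $\TT$.

\subsection{Sobolev smoothing inequality}
Put $P_0=0$. For $N\geq1$, define the counting operator and a weak norm of negative Sobolev type by
\[
\Lambda(f_0,\dots,f_k):=\frac1N\int_0^N\int_\TT\prod_{i=0}^k f_i(x+P_i(y))\,dx\,dy,
\qquad
[f]_1:=\sup_{\xi\in\ZZ}\frac{|\widehat f(\xi)|}{1+N|\xi|}.
\]
Both depend on $N$. Theorem \ref{Thm_Progression} follows quickly from the next estimate.

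\begin{theorem}\label{Thm_Sobolev}
Let $\cP$ be as in Theorem \ref{Thm_Progression}. There are $C>0$ and $c\in(0,1]$, depending only on $\cP$, such that
\[
|\Lambda(f_0,\dots,f_k)|\leq C\min_{0\leq j\leq k}\,[f_j]_1^{\,c}
\]
for all $N\geq1$ and all measurable $f_0,\dots,f_k:\TT\to\CC$ bounded by $1$.
\end{theorem}

Estimates of this kind originate with Bourgain \cite{B88}. Theorem \ref{Thm_Sobolev} implies Hong's smoothing inequality \cite[Theorem 1.2]{H25}; see Remark \ref{Rmk_Hong}.

Hong's proof starts from \cite[Theorem 6.10]{KMPW24}, a refined PET induction which bounds $\Lambda$ by a box norm of one designated function. This is where distinct degrees are needed. The box norm is converted into a Gowers norm, whose degree is then lowered by an induction on $k$ with an inner induction on the number of characters among the $f_i$. The argument is repeated with a smooth cutoff, extended to measures by Littlewood--Paley theory, and used to construct a measure on the set of progressions.

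We change the order of the two main steps. If one entry of $\Lambda$ is uniform of order $s$, then the dual function in another position is uniform of order $s+1$. By inserting dual functions in each position in turn, we make \emph{all} entries uniform of any order we like. It remains to show that $\Lambda$ is small when all its entries are uniform. This is Bergelson's original PET argument \cite{B87}, which follows no designated function and needs no hypothesis on degrees. A single induction, whose hypothesis is the desired estimate itself, replaces the inductions on $k$ and on the number of characters. Dyadic averages and compactness then give Theorem \ref{Thm_Progression}, with no cutoff and no limiting measure.

The individual tools are known, and our contribution is this way of combining them. Induction on the number of entries that are not characters, the transfer of uniformity between entries, and Lemma \ref{Lma_Interchange} come from Peluse \cite{P19}; see also Frantzikinakis \cite{F23}. Replacing an entry by a dual function is an idea of Peluse and Prendiville \cite{PP24}. The case $s=1$ of Lemma \ref{Lma_Difference} is a variant of a lemma of Durcik and Roos \cite[Lemma 4]{DR24}. A similarly bare PET argument is used for oscillatory weights by Zeng and Fan \cite{ZF26}, and the closing compactness argument also appears in \cite{KO25}. The only outside results we use are van der Corput's estimate, Frostman's lemma, and textbook facts about Fourier series and Gowers norms.

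\subsection{Divergence set of the multiple averages}
As an application of smoothing, Hong \cite[Theorem 1.3]{H25} bounded the dimension of the set where the associated multiple averages fail to converge to the product of the integrals. An elementary argument shows that this set is empty.

\begin{theorem}\label{Thm_Convergence}
Let $\cP$ be as in Theorem \ref{Thm_Progression}, and let $f_1,\dots,f_k$ be bounded measurable functions on $\TT$. For every $x\in\TT$,
\[
\lim_{N\to\infty}\frac1N\int_0^N\prod_{i=1}^kf_i(x+P_i(y))\,dy=\prod_{i=1}^k\int_\TT f_i.
\]
\end{theorem}

\subsection{Organization of the paper}
Section \ref{Sec_Prelim} collects notation and elementary estimates. Theorem \ref{Thm_Sobolev} is proved in Section \ref{Sec_Sobolev}, and Theorem \ref{Thm_Progression} is deduced from it in Section \ref{Sec_Progression}. Section \ref{Sec_Convergence}, which is independent of these two sections, proves Theorem \ref{Thm_Convergence}.

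\section{Notation and preliminaries}\label{Sec_Prelim}

\subsection{Notation and conventions}
Functions are jointly measurable in all their variables and parameters, and $f$ is \emph{$1$-bounded} if $|f|\leq1$. Integrals without a stated domain are over $\TT$. We write $e(x)=e^{2\pi ix}$ and $\widehat f(\xi)=\int f(x)e(-\xi x)\,dx$. A \emph{character} is a function $x\mapsto e(\xi x+\theta)$ with $\xi\in\ZZ$ and $\theta\in\RR$; note that we allow a constant phase. The symbols $\EE_y$ and $\EE_u$ denote averages over $[0,N]$, and $\EE_t$ denotes the average over $t\in[0,N]^r$, where $r\geq0$.

We write $A\lesssim B$ if $A\leq CB$, and
\[
A\preceq B\quad\text{if}\quad A\leq CB^c,
\]
with constants $C>0$ and $c\in(0,1]$. These may depend on the polynomials and on the orders of the norms involved, but never on $N$ or on the functions. We use $\preceq$ only between bounded nonnegative quantities. It is transitive and respects finite sums. By Jensen's inequality, it also survives averaging over a parameter on which the constants do not depend.

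\subsection{Gowers norms}
Let $\Delta_hf(x)=f(x)\overline{f(x+h)}$, and let $\cC$ denote complex conjugation. For $s\geq2$ we write $[f]_s$ for the Gowers norm $\|f\|_{U^s(\TT)}$, so that
\begin{equation}\label{Eq_Gowers}
[f]_s^{2^s}=\int_{\TT^s}\int\prod_{\omega\in\{0,1\}^s}\cC^{|\omega|}f(x+\omega\cdot v)\,dx\,dv.
\end{equation}
Recall that $[f]_1$ is the weak norm from the introduction. We use the following standard facts; see \cite[Chapter 11]{TV06}. For $s\geq2$, the norm $[f]_s$ is unchanged by conjugation and by multiplication by a character, and
\begin{equation}\label{Eq_Recursion}
[f]_{s+1}^{2^{s+1}}=\int[\Delta_hf]_s^{2^s}\,dh
=\int_{\TT^s}\Big|\int\prod_{\omega\in\{0,1\}^s}\cC^{|\omega|}f(x+\omega\cdot v)\,dx\Big|^2dv.
\end{equation}
If $f$ is $1$-bounded, then
\begin{equation}\label{Eq_Basic}
[f]_2^4=\sum_\xi|\widehat f(\xi)|^4\leq\sup_\xi|\widehat f(\xi)|^2,
\qquad
\Big|\int f\Big|\leq[f]_1\leq[f]_2\leq[f]_3\leq\dots\leq1.
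\end{equation}

\begin{lemma}\label{Lma_Difference}
If $f$ is $1$-bounded and $s\geq1$, then $\int[\Delta_hf]_s\,dh\leq2[f]_{s+1}$.
\end{lemma}

\begin{proof}
For $s\geq2$, use \eqref{Eq_Recursion} and H\"older's inequality. For $s=1$, note that $\widehat{\Delta_hf}(\eta)=\sum_\xi\widehat f(\xi+\eta)\overline{\widehat f(\xi)}e(-\xi h)$. By Parseval in $h$ and Cauchy--Schwarz in $\xi$,
\[
\int[\Delta_hf]_1^2\,dh\leq\sum_\eta\frac1{(1+|\eta|)^2}\sum_\xi|\widehat f(\xi+\eta)|^2|\widehat f(\xi)|^2\leq4[f]_2^4.\qedhere
\]
\end{proof}

\subsection{Oscillatory integral and sublevel set estimates}
Van der Corput's estimate \cite[Proposition 2.1]{SW01} states that for real $a_1,\dots,a_d$,
\[
\Big|\int_0^1e(a_1y+\dots+a_dy^d)\,dy\Big|\leq C_d\big(1+\max_j|a_j|\big)^{-1/d}.
\]
Take $d=\max_i\deg P_i$. By linear independence, $\sum_i\xi_iP_i$ has a coefficient of size $\gtrsim\max_i|\xi_i|$, and it has no constant term. Rescaling $y$ by $N\geq1$ gives
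\begin{equation}\label{Eq_vdC}
\Big|\EE_y\,e\Big(\sum_{i=1}^k\xi_iP_i(y)\Big)\Big|\lesssim\Big(1+N\max_{1\leq i\leq k}|\xi_i|\Big)^{-1/d}.
\end{equation}

\begin{lemma}\label{Lma_Dilation}
Let $a$ be a nonzero real polynomial in $t=(t_1,\dots,t_r)$. For functions $g_t:\TT\to[0,1]$,
\[
\EE_{t,u}\,g_t(a(t)u)\preceq\EE_t\int g_t.
\]
\end{lemma}

\begin{proof}
Let $0<\delta\leq1$. We claim that the proportion of $t\in[0,N]^r$ with $|a(t)|<\delta$ is $\preceq\delta$. This is clear for $r=0$. Otherwise, view $a$ as a polynomial in $t_r$, of degree $n$ and with leading coefficient $b(t_1,\dots,t_{r-1})$, and factor it over $\CC$. If $|a(t)|<\delta$, then either $|b|<\delta^{1/2}$, or $n\geq1$ and $t_r$ lies within $\delta^{1/(2n)}$ of one of the $n$ roots. As $N\geq1$, the claim follows by induction on $r$.

If $|a(t)|\geq\delta$, then $a(t)u$ ranges over an interval of length at least $\delta$, so $\EE_ug_t(a(t)u)\leq2\delta^{-1}\int g_t$. With $B=\EE_t\int g_t$, the left side of the lemma is therefore at most $C\delta^c+2B/\delta$. Take $\delta=B^{1/2}$, or let $\delta\to0$ if $B=0$.
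\end{proof}

\subsection{Frostman measures}
We use Frostman's lemma \cite[Theorem 8.8]{M95} in the following form. If $E\subset\TT$ is compact and $\dH(E)>\alpha>0$, then there are a probability measure $\mu$ supported on $E$ and a constant $K$ such that
\begin{equation}\label{Eq_Frostman}
\mu(J)\leq K|J|^{\alpha}\quad\text{for every arc }J\subset\TT.
\end{equation}

\section{Sobolev smoothing inequality}\label{Sec_Sobolev}

\subsection{PET induction}
We first show that a polynomial average is small when all its entries are uniform. Thus the right side below is a sum, not a minimum. Degrees and leading coefficients in this subsection are taken with respect to $y$.

\begin{proposition}\label{Prop_PET}
Let $Q_0,\dots,Q_m$ be polynomials in $y$ with coefficients in $\RR[t_1,\dots,t_r]$, such that $\deg(Q_i-Q_j)\geq1$ for $i\neq j$. There is $s\geq2$, depending only on these polynomials, such that for all $1$-bounded functions $f_{i,t}$,
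\[
L:=\EE_{t,y}\Big|\int\prod_{i=0}^mf_{i,t}(x+Q_i(t,y))\,dx\Big|\preceq\sum_{i=0}^m\EE_t[f_{i,t}]_s.
\]
\end{proposition}

\begin{proof}
Translating $x$, we may assume $Q_0=0$. Fix a bound $d$ for the degrees. The \emph{type} of the family is $(n_d,\dots,n_1)$, where $n_\ell$ is the number of different leading coefficients among the $Q_i$ of degree $\ell$. Types are well ordered lexicographically, and we induct on the type, for all $m$ and $r$ at once. If the type is zero, then $m=0$ and \eqref{Eq_Basic} applies.

Let $m\geq1$. Fix $t$, drop it from the notation, and put $G_y(x)=\prod_{i=1}^mf_i(x+Q_i(y))$. Choose $w(y)$ of modulus one with $|\int f_0G_y|=w(y)\int f_0G_y$. By Cauchy--Schwarz in $x$,
\[
\Big(\EE_y\Big|\int f_0G_y\Big|\Big)^2\leq\int\big|\EE_y\,w(y)G_y\big|^2\leq\EE_{y,y'}\Big|\int G_y\overline{G_{y'}}\Big|\leq2\,\EE_{u,y}\Big|\int G_y\overline{G_{y+u}}\Big|.
\]
In the last step we used symmetry to assume $y'\geq y$ and wrote $y'=y+u$. Averaging in $t$ gives $L^2\leq2L'$, where $L'=\EE_{t,u,y}|\int G_y\overline{G_{y+u}}|$.

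The average $L'$ has the same form as $L$, with parameters $(t,u)$. For $1\leq i\leq m$, the index $i$ contributes
\begin{itemize}
\item the two factors $f_i(x+Q_i(y))$ and $\overline{f_i}(x+Q_i(y+u))$, if $\deg Q_i\geq2$;
\item the single factor $(\Delta_{a_iu}f_i)(x+Q_i(y))$, if $Q_i$ is linear with leading coefficient $a_i$.
\end{itemize}
The new polynomials again have differences of positive degree. For two that come from different indices, this is seen by setting $u=0$. For two that come from the same index, $Q_i(y+u)-Q_i(y)$ has degree $\deg Q_i-1\geq1$.

The new polynomials have the same set of leading terms as $Q_1,\dots,Q_m$. Say $Q_1$ has the least degree $\ell$ among these. Translating $x$, subtract $Q_1(y)$ from every new polynomial, so that one of them becomes $0$. Leading terms of degree greater than $\ell$ are unaffected. In degree $\ell$, the leading coefficient of $Q_1$ disappears and the others are translated by a common amount. Thus $n_d,\dots,n_{\ell+1}$ are unchanged and $n_\ell$ drops by one. By the induction hypothesis, for some $s\geq2$,
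\[
L'\preceq\sum_{i=1}^m\EE_t[f_{i,t}]_s+\sum_{\deg Q_i=1}\EE_{t,u}[\Delta_{a_i(t)u}f_{i,t}]_s.
\]
By Lemmas \ref{Lma_Dilation} and \ref{Lma_Difference}, the $i$th term of the second sum is $\preceq\EE_t[f_{i,t}]_{s+1}$. In view of \eqref{Eq_Basic}, the proposition holds with $s+1$.
\end{proof}

\subsection{Dual functions}
For a tuple $\ff=(f_0,\dots,f_k)$ of $1$-bounded functions, put $\Delta_h\ff=(\Delta_hf_0,\dots,\Delta_hf_k)$ and
\[
D_i\ff(x):=\EE_y\prod_{l\neq i}f_l(x+P_l(y)-P_i(y)).
\]
The function $D_i\ff$ is $1$-bounded, it does not depend on $f_i$, and $\Lambda(\ff)=\int f_i\,D_i\ff$. So if $\ff'$ is obtained from $\ff$ by replacing $f_i$ with $\overline{D_i\ff}$, then
\begin{equation}\label{Eq_Dual}
|\Lambda(\ff)|^2\leq\int|D_i\ff|^2=\Lambda(\ff').
\end{equation}

\begin{lemma}\label{Lma_Interchange}
For $s\geq2$, we have $[D_i\ff]_{s+1}^{2^{s+1}}\leq\int[D_i(\Delta_h\ff)]_s^{2^s}\,dh$.
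\end{lemma}

\begin{proof}
Write $D_i\ff=\EE_yF_y$, where $F_y$ is the product in the definition. In the last expression of \eqref{Eq_Recursion}, expand each factor with its own variable $y_\omega\in[0,N]$. Jensen's inequality gives
\begin{align*}
[D_i\ff]_{s+1}^{2^{s+1}}
&\leq\EE_{(y_\omega)}\int_{\TT^s}\Big|\int\prod_{\omega\in\{0,1\}^s}\cC^{|\omega|}F_{y_\omega}(x+\omega\cdot v)\,dx\Big|^2dv\\
&=\int\int_{\TT^s}\int\prod_{\omega\in\{0,1\}^s}\cC^{|\omega|}\big(\EE_y\Delta_hF_y\big)(x+\omega\cdot v)\,dx\,dv\,dh,
\end{align*}
where we expanded the square in the variables $x$ and $x+h$. Since $\EE_y\Delta_hF_y=D_i(\Delta_h\ff)$, the lemma follows from \eqref{Eq_Gowers}.
\end{proof}

\subsection{Degree-raising method}
Let $I$ be a nonempty subset of $\{0,\dots,k\}$. Call a tuple $\ff$ of $1$-bounded functions \emph{$I$-admissible} if $f_l$ is a character for every $l\notin I$. Consider the statement
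\[
S(I):\qquad|\Lambda(\ff)|\preceq[f_j]_1\quad\text{for every $I$-admissible $\ff$ and every $j\in I$.}
\]
Theorem \ref{Thm_Sobolev} is $S(\{0,\dots,k\})$.

\begin{proposition}\label{Prop_Raising}
Let $i,j\in I$ be distinct, and assume $S(I\setminus\{i\})$. Then for each $s\geq1$ and every $I$-admissible $\ff$,
\[
[D_i\ff]_{s+1}\preceq[f_j]_s.
\]
\end{proposition}

\begin{proof}
The Fourier coefficient $\widehat{D_i\ff}(\xi)$ is the value of $\Lambda$ on the tuple obtained from $\ff$ by replacing $f_i$ with $e(-\xi x)$. That tuple is $(I\setminus\{i\})$-admissible. Hence, by \eqref{Eq_Basic},
\[
[D_i\ff]_2^2\leq\sup_\xi|\widehat{D_i\ff}(\xi)|\preceq[f_j]_1,
\]
which is the case $s=1$. Suppose the proposition holds for some $s\geq1$. Each $\Delta_h\ff$ is $I$-admissible, so Lemmas \ref{Lma_Interchange} and \ref{Lma_Difference} give
\[
[D_i\ff]_{s+2}\preceq\int[D_i(\Delta_h\ff)]_{s+1}\,dh\preceq\int[\Delta_hf_j]_s\,dh\leq2[f_j]_{s+1}.\qedhere
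\]
\end{proof}

\subsection{Proof of the Sobolev smoothing inequality}

\begin{proof}[Proof of Theorem \ref{Thm_Sobolev}]
We prove $S(I)$ by induction on $|I|$.

Suppose first that $I=\{j\}$. Let $f_l$ have frequency $\xi_l$ for $l\neq j$, and put $\xi_j=-\sum_{l\neq j}\xi_l$. Then $|\xi_j|\leq k\max_{1\leq l\leq k}|\xi_l|$. Integrating in $x$ and using \eqref{Eq_vdC},
\[
|\Lambda(\ff)|=|\widehat{f_j}(\xi_j)|\,\Big|\EE_y\,e\Big(\sum_{l=1}^k\xi_lP_l(y)\Big)\Big|
\lesssim\frac{|\widehat{f_j}(\xi_j)|}{(1+N|\xi_j|)^{1/d}}\leq[f_j]_1^{1/d}.
\]

Now let $|I|\geq2$ and $j\in I$. Let $s$ be given by Proposition \ref{Prop_PET} for the family $(P_l)_{l\in I}$, with $r=0$. For an $I$-admissible tuple $\ff$, the product $\prod_{l\notin I}f_l(x+P_l(y))$ is a fixed character evaluated at $x+P_j(y)$, times a function of $y$ of modulus one. Absorbing the character into $f_j$ does not change $[f_j]_s$. Proposition \ref{Prop_PET} therefore gives
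\begin{equation}\label{Eq_AllUniform}
|\Lambda(\ff)|\preceq\sum_{l\in I}[f_l]_s\quad\text{for every $I$-admissible }\ff.
\end{equation}

Fix an $I$-admissible $\ff$, and let $i_0=j,i_1,i_2,\dots$ run through $I$ cyclically. Put $\ff^0=\ff$ and $g_0=f_j$. For $n\geq1$, let
\[
g_n:=\overline{D_{i_n}\ff^{n-1}},
\]
and let $\ff^n$ be $\ff^{n-1}$ with the entry in position $i_n$ replaced by $g_n$. All these tuples are $I$-admissible, and $g_{n-1}$ occupies position $i_{n-1}\neq i_n$ of $\ff^{n-1}$. By \eqref{Eq_Dual} and Proposition \ref{Prop_Raising}, which applies by the induction hypothesis,
\[
|\Lambda(\ff^{n-1})|^2\leq|\Lambda(\ff^n)|
\qquad\text{and}\qquad
[g_n]_{n+1}\preceq[g_{n-1}]_n.
\]
Stop after $M=s+|I|$ steps, a number that depends only on $\cP$ and $I$. The entries of $\ff^M$ in the positions $I$ are $g_{s+1},\dots,g_M$. Applying \eqref{Eq_AllUniform} to $\ff^M$, we conclude that
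\[
|\Lambda(\ff)|\preceq|\Lambda(\ff^M)|\preceq\sum_{n=s+1}^M[g_n]_s\leq\sum_{n=s+1}^M[g_n]_{n+1}\preceq[g_0]_1=[f_j]_1.\qedhere
\]
\end{proof}

\begin{remark}\label{Rmk_Hong}
Let $R=|\Lambda(\ff)-\prod_i\int f_i|$. Theorem \ref{Thm_Sobolev} and \eqref{Eq_Basic} give $R\preceq\min_j[f_j]_1$. Also $[f_i-\int f_i]_1\leq1/N$, so replacing the $f_i$ by their means one at a time gives $R\preceq1/N$. Multiplying the two bounds, we find $c'>0$ with
\[
R\lesssim N^{-c'}\min_j\Big(\sum_\xi\frac{|\widehat{f_j}(\xi)|^2}{1+\xi^2}\Big)^{c'}.
\]
This is \cite[Theorem 1.2]{H25}, now for linearly independent polynomials.
\end{remark}

\section{Proof of Theorem \ref{Thm_Progression}}\label{Sec_Progression}

Let $c$ be the exponent in Theorem \ref{Thm_Sobolev}, and set $\epsilon=c/(2k+2)$.

\subsection{Counting operators for dyadic averages}
For a probability measure $\mu$ on $\TT$ and $n\geq0$, let $\mu^{(n)}$ be the function equal to $2^n\mu(J)$ on each half-open dyadic arc $J$ of length $2^{-n}$. In particular, $\mu^{(0)}=1$.

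\begin{proposition}\label{Prop_Counting}
Let $\mu_0,\dots,\mu_k$ be probability measures satisfying \eqref{Eq_Frostman} with $\alpha=1-\epsilon$. Then, uniformly in $n\geq0$ and $N\geq1$,
\[
\big|\Lambda(\mu_0^{(n)},\dots,\mu_k^{(n)})-1\big|\lesssim K^{k+1}N^{-c}.
\]
\end{proposition}

\begin{proof}
Let $n\geq1$ and $K_n=K2^{\epsilon n}$. Both $\mu_i^{(n)}$ and $\mu_i^{(n-1)}$ take values in $[0,K_n]$, so
\[
g=\big(\mu_i^{(n)}-\mu_i^{(n-1)}\big)/K_n
\]
is $1$-bounded. It has integral zero over every dyadic arc of length $2^{1-n}$. Hence its primitive $G(x)=\int_0^xg$ is periodic, with $|G|\leq2^{-n}$. Since $|\widehat g(\xi)|=2\pi|\xi|\,|\widehat G(\xi)|$ for all $\xi\in\ZZ$, we get $[g]_1\leq2\pi/(N2^n)$.

Write $\Lambda_n=\Lambda(\mu_0^{(n)},\dots,\mu_k^{(n)})$. Change the entries from level $n-1$ to level $n$ one at a time, and apply Theorem \ref{Thm_Sobolev} to each of the $k+1$ differences. This gives
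\[
|\Lambda_n-\Lambda_{n-1}|\lesssim K_n^{k+1}(N2^n)^{-c}=K^{k+1}N^{-c}\,2^{-cn/2}.
\]
As $\Lambda_0=1$, summing the geometric series proves the proposition.
\end{proof}

\subsection{Finding the progression}

\begin{proof}[Proof of Theorem \ref{Thm_Progression}]
Let $\mu$ be a probability measure supported on $E$ that satisfies \eqref{Eq_Frostman} with $\alpha=1-\epsilon$. It has no atoms, so its support is infinite. By taking small closed arcs around $k+1$ points of the support, we obtain pairwise disjoint compact sets $E_0,\dots,E_k\subset E$ of positive measure. The normalized restrictions $\mu_i$ of $\mu$ to $E_i$ satisfy \eqref{Eq_Frostman} with a larger $K$.

By Proposition \ref{Prop_Counting}, we may fix $N$ so large that $\Lambda(\mu_0^{(n)},\dots,\mu_k^{(n)})>0$ for every $n$. The function $\mu_i^{(n)}$ vanishes at distance greater than $2^{-n}$ from $E_i$. So for every $n$ there is $(x_n,y_n)\in\TT\times[0,N]$ with
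\[
\operatorname{dist}\big(x_n+P_i(y_n),E_i\big)\leq2^{-n}\qquad(0\leq i\leq k).
\]
A limit point $(x,y)$ of this sequence satisfies $x+P_i(y)\in E_i$ for all $i$. The $E_i$ are disjoint, so these $k+1$ points are distinct. In particular, $y\neq0$.
\end{proof}

\section{Proof of Theorem \ref{Thm_Convergence}}\label{Sec_Convergence}

Fix $x$. For trigonometric polynomials, the theorem follows from \eqref{Eq_vdC}. To pass to the general case, we first show that
\begin{equation}\label{Eq_Single}
\lim_{N\to\infty}\EE_y\,g(x+P(y))=\int g
\end{equation}
for every bounded measurable $g$ and every nonconstant polynomial $P$. We may assume $\int g=0$, so that $g$ has a bounded primitive $G$ on $\RR$. Choose $y_0>0$ beyond which $1/P'$ is bounded and monotone. Integration by parts shows that
\[
\int_{y_0}^Ng(x+P(y))\,dy=\int_{y_0}^N\frac{1}{P'(y)}\,\frac{d}{dy}G(x+P(y))\,dy
\]
stays bounded as $N\to\infty$. This proves \eqref{Eq_Single}.

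Now normalize the $f_i$ to be $1$-bounded, and let $p_i$ be a Fej\'er mean of $f_i$. It is a $1$-bounded trigonometric polynomial with $\int p_i=\int f_i$. The multiple averages of the $f_i$ and of the $p_i$ differ by at most $\sum_i\EE_y|f_i-p_i|(x+P_i(y))$. By \eqref{Eq_Single}, this tends to $\sum_i\int|f_i-p_i|$, which can be made arbitrarily small. \qed

\end{document}
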